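\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\rmd{\mathrm{d}}
\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\1{\mathbf{1}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\bh{\mathbf{h}}
\def\bS{\overline{\mathbf{S}}}
\def\hI{\widehat{I}}

\begin{document}

\title[A short proof of the Rosenblatt limit for the scalogram]{A short proof of the Rosenblatt limit for the wavelet scalogram of a Hermite polynomial of a Gaussian process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 42C40; 60G18; 62M15; Secondary 60F05}
\keywords{Wavelet coefficients; Wiener chaos; Rosenblatt process; long--range dependence.}

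\begin{abstract}
Clausel, Roueff, Taqqu and Tudor showed that the wavelet scalogram of a Hermite polynomial of a long memory Gaussian sequence has a Gaussian limit in degree one and a Rosenblatt limit in higher degree. We give a short, self--contained proof. It rests on one inequality: once folded modulo $2\pi$, the squared spectral kernel of a wavelet coefficient is dominated by a tensor product, uniformly in the scale. We also show that the Rosenblatt limit requires a mild localization of the filters, which was implicit in the original proof, and we give the necessary and sufficient condition.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The memory parameter of a time series can be read from the growth of the variance of its wavelet coefficients across scales \cite{WO,AV}. The semiparametric theory of the resulting estimators is developed in \cite{MRT,MRTb} for Gaussian series and in \cite{RTa,RTb} for linear ones. In both cases the fluctuations are Gaussian.

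Non--linear series behave differently. Quadratic variations of Hermite processes \cite{TV,CTV} and sums of squared wavelet coefficients of the Rosenblatt process \cite{BT} are governed by their component in the second Wiener chaos, and have a Rosenblatt limit. The same mechanism operates for other continuous time models \cite{Tran,Assaad}. The discrete time, semiparametric result is Theorem~3.1 of Clausel, Roueff, Taqqu and Tudor \cite{CRTT}. It is extended beyond Hermite polynomials in \cite{CRTT13,CRT}, where it serves as the reference case. We know of no other proof than that of \cite{CRTT}.

Here is the setting. Let $\{X_t\}_{t\in\Z}$ be a centered stationary Gaussian sequence with variance one and spectral density
\begin{equation}\label{e:sdf}
f(\lambda)=|1-\rme^{-\rmi\lambda}|^{-2d}f^*(\lambda),\qquad\lambda\in(-\pi,\pi],\quad 0<d<1/2,
\end{equation}
where $f^*$ is bounded, and is continuous and positive at $0$. One observes a series $Y$ with
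\begin{equation}\label{e:Y}
(\Delta^KY)_t=H_q(X_t),\qquad t\in\Z,
\end{equation}
where $K\geq0$ is an integer, $(\Delta Y)_t=Y_t-Y_{t-1}$, and $H_q$ is the monic Hermite polynomial of degree $q\geq1$. The scalogram is the mean of $n$ squared wavelet coefficients of $Y$ at one scale. Both $n$ and the scale tend to infinity, with no relation between their rates.

The proof in \cite{CRTT} expands the scalogram in Wiener chaos. It then estimates singular integrals over the strips of frequencies created by decimation, distinguishing several cases and relying on seven technical lemmas. We start from the same expansion, which goes back to \cite{TV,CTV,BT}, and proceed as follows.
\begin{itemize}
\item[a)] We fold the frequencies modulo $2\pi$ before estimating any integral. The inequality of arithmetic and geometric means then bounds the folded kernel by a tensor product (Lemma~\ref{l:fold}).
\item[b)] This bound disposes at once of all chaoses of order at least four, and of all aliased frequencies in the second chaos.
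\item[c)] What remains converges by dominated convergence.
\end{itemize}
Folding is the usual aliasing formula, applied to spectral densities of wavelet coefficients in \cite{MRT,RTa}. Here it is applied to a kernel in $q$ variables, and the inequality in a) is a case of Young's convolution inequality. The Cauchy--Schwarz inequality is applied to contractions in \cite{CRTT} too, and the rescaling of kernels in c) is the method of Dobrushin and Major \cite{DM}. For $q=1$ we use the classical diagonalization of a Gaussian quadratic form, as in \cite{MRTb}. No estimate from these papers is assumed.

The statement printed in \cite{CRTT} needs two corrections when $q\geq2$. A factor $q\,q!$ is missing from the limit; it is present in \cite{CRT}. Moreover, the statement fails for filters spread over a window comparable to the whole sample. We exclude these by a condition which we prove to be necessary. The theorem is thus established in every case where its conclusion holds.

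Sections~\ref{s:wav} and~\ref{s:main} contain the assumptions and the results. The scalogram is expanded in Section~\ref{s:chaos}. Its higher order terms are bounded in Section~\ref{s:bound}, its leading term is studied in Section~\ref{s:lead}, and the theorem is proved in Section~\ref{s:proof}. Section~\ref{s:phase}, on which that proof does not depend, discusses the localization condition. Appendix~\ref{s:app} lists the standard properties of multiple integrals that we use.

\section{The wavelet coefficients}\label{s:wav}

Set
\[
\beta=1-2d,\qquad\delta(q)=qd-(q-1)/2,\qquad d_0=\delta(q)+K.
\]
The sequence $H_q(X_t)$ has long memory when $\delta(q)>0$, that is, when
\begin{equation}\label{e:lm}
q\beta<1.
\end{equation}
Let $\gamma_j$ and $n_j$, $j\geq1$, be positive integers tending to infinity. Given real filters $\bh_j=[h_{\ell,j}]_{\ell=1,\dots,m}$, the wavelet coefficients and the centered scalogram are
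\[
W_{\ell,j,k}=\sum_{t\in\Z}h_{\ell,j}(\gamma_jk-t)Y_t,\qquad
\bS_{n,j}=\Big[\frac1n\sum_{k=0}^{n-1}\big(W_{\ell,j,k}^2-\E W_{\ell,j,k}^2\big)\Big]_{\ell=1,\dots,m}.
\]
Write $\widehat\bh_j(\lambda)=\sum_t\bh_j(t)\rme^{-\rmi\lambda t}$ and $G_j(s)=\gamma_j^{-1/2}\,\widehat\bh_j(s/\gamma_j)$. The assumptions of \cite{CRTT} on the filters are the following.
\begin{itemize}
\item[(W-a)] \underline{Finite support}: each $\bh_j$ is finitely supported.
\item[(W-b)] \underline{Uniform smoothness}: for some $M\geq0$, $\alpha>1/2$ and $C>0$, and all $j$,
\[
|G_j(s)|\leq C|s|^M(1+|s|)^{-\alpha-M},\qquad|s|\leq\pi\gamma_j.
\]
\item[(W-c)] \underline{Asymptotic behavior}: there are real functions $\Phi_j$ such that $G_j\rme^{\rmi\Phi_j}$ converges locally uniformly on $\R$ to a function $\widehat\bh_\infty=[\widehat h_{\ell,\infty}]_{\ell=1,\dots,m}$.
\end{itemize}
By (W-b) and Parseval's identity, $\sum_t|\bh_j(t)|^2$ is bounded. For $q\geq2$, this energy must also lie in a window which is short compared with the sample size $n_j\gamma_j$.
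\begin{itemize}
\item[(W-d)] \underline{Localization}: there are integers $\tau_j$ such that, for every $\varepsilon>0$,
\[
\sum_{|t-\tau_j|>\varepsilon n_j\gamma_j}|\bh_j(t)|^2\to0.
\]
\end{itemize}
Standard wavelet filters have length $O(\gamma_j)$, and so satisfy (W-d) whatever $(n_j)$ is.

From now on $M\geq K$. We often write $\gamma,n$ for $\gamma_j,n_j$, and $C$ denotes constants independent of $j$ and $n$. By (W-a) and (W-b), $\widehat\bh_j(\lambda)=(1-\rme^{-\rmi\lambda})^K\widehat\bh_j^{(K)}(\lambda)$ for a finitely supported real filter $\bh_j^{(K)}$. Hence
\begin{equation}\label{e:W}
W_{\ell,j,k}=\sum_{t\in\Z}h^{(K)}_{\ell,j}(\gamma k-t)H_q(X_t).
\end{equation}
The rescaled transfer function
\begin{equation}\label{e:A}
A_j(s)=\gamma^{-K-1/2}\,\widehat\bh_j^{(K)}(s/\gamma)=\big(\gamma(1-\rme^{-\rmi s/\gamma})\big)^{-K}G_j(s)
\end{equation}
is $2\pi\gamma$--periodic and satisfies $A_j(-s)=\overline{A_j(s)}$. By (W-b),
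\begin{equation}\label{e:Abound}
|A_j(s)|\leq C|s|^{M-K}(1+|s|)^{-\alpha-M}\leq C(1+|s|)^{-\alpha},\qquad|s|\leq\pi\gamma.
\end{equation}
Since $\gamma(1-\rme^{-\rmi s/\gamma})\to\rmi s$ and the phase in (W-c) is common to all entries,
\begin{equation}\label{e:Alim}
A_{\ell,j}(s)\overline{A_{\ell',j}(s)}\to|s|^{-2K}\,\widehat h_{\ell,\infty}(s)\overline{\widehat h_{\ell',\infty}(s)}
\end{equation}
locally uniformly on $\R\setminus\{0\}$. Finally, by \eqref{e:sdf}, the even function $\varphi_j(s)=\gamma^{-2d}f(s/\gamma)\1_{\{|s|<\pi\gamma\}}$ satisfies
\begin{equation}\label{e:varphi}
\varphi_j(s)\leq C|s|^{-2d},\qquad\varphi_j(s)\to f^*(0)|s|^{-2d}\qquad(s\neq0).
\end{equation}

\section{Main result}\label{s:main}

We denote by $\hI_r$ the multiple Wiener--It\^o integral of order $r$, see Appendix~\ref{s:app}.

\begin{definition}
For $1/4<d<1/2$, the Rosenblatt process \cite{Taq} at time one is
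\[
Z_d(1)=\hI_2(R),\qquad R(x,y)=\frac{\rme^{\rmi(x+y)}-1}{\rmi(x+y)}\,|x|^{-d}|y|^{-d}.
\]
\end{definition}

\noindent{\bf Assumptions A.} The series $X$ and $Y$ satisfy \eqref{e:sdf}, \eqref{e:Y} and \eqref{e:lm}, the integers $\gamma_j$ and $n_j$ tend to infinity, and (W-a)--(W-c) hold with $M\geq K$.

\begin{theorem}\label{t:main}
Suppose that Assumptions {\bf A} hold.
\begin{itemize}
\item[(a)] If $q=1$ and $M\geq K+d$, then
\[
n_j^{1/2}\gamma_j^{-2(d+K)}\,\bS_{n_j,j}\overset{\mathcal L}{\longrightarrow}\mathcal N(0,\Gamma),
\]
where
\[
\Gamma_{\ell,\ell'}=4\pi f^*(0)^2\int_{-\pi}^{\pi}\Big|\sum_{t\in\Z}|\lambda+2\pi t|^{-2(K+d)}\big[\widehat h_{\ell,\infty}\overline{\widehat h_{\ell',\infty}}\big](\lambda+2\pi t)\Big|^2\rmd\lambda.
\]
\item[(b)] If $q\geq2$ and {\rm(W-d)} holds, then
\begin{equation}\label{e:main}
n_j^{1-2d}\gamma_j^{-2(\delta(q)+K)}\,\bS_{n_j,j}\overset{\mathcal L}{\longrightarrow}
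q\,q!\,f^*(0)^q\,\big[L_{q-1}(\widehat h_{\ell,\infty})\big]_{\ell=1,\dots,m}\,Z_d(1),
\end{equation}
where the constants, which are finite, are given by
\[
L_p(g)=\int_{\R^p}\frac{|g(u_1+\dots+u_p)|^2}{|u_1+\dots+u_p|^{2K}}\prod_{i=1}^p|u_i|^{-2d}\,\rmd u.
\]
\end{itemize}
\end{theorem}

The proof is completed in Section~\ref{s:proof}.

\begin{remark}
Two hypotheses of \cite{CRTT} are not needed: $\gamma_j$ need not be even in (a), and $M\geq K$ replaces $M\geq K+\delta(q)$ in (b). The factor $q\,q!$ is the coefficient of the second chaos in the product formula. It agrees with \cite[Theorem~3.1]{CRT}, where one takes $c_{q_0}=q!$.
\end{remark}

Condition (W-d) is not listed in \cite{CRTT}. However, the proof of Lemma~A.2 there (in the numbering of the arXiv version) treats the phases of $\widehat h_j$ at two nearby frequencies as if they cancelled, which (W-c) does not guarantee. The next result, proved in Section~\ref{s:phase}, shows that (W-d) is exactly what is required.

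\begin{proposition}\label{p:phase}
Suppose that Assumptions {\bf A} hold with $q\geq2$.
\begin{itemize}
\item[(i)] If $\Phi_j\equiv0$, then {\rm(W-d)} holds.
\item[(ii)] If \eqref{e:main} holds, then so does {\rm(W-d)}.
\item[(iii)] For every integer $M\geq K$, there are two sequences of filters satisfying {\rm(W-a)--(W-c)}, with the same $\widehat\bh_\infty$, for which the left--hand side of \eqref{e:main} has different limit laws.
\end{itemize}
\end{proposition}

\section{Chaos expansion of the scalogram}\label{s:chaos}

In Sections~\ref{s:chaos}--\ref{s:lead} we work under Assumptions {\bf A} with one entry of the filter at a time, and omit $\ell$. We write $\Sigma\xi$ for the sum of the coordinates of $\xi$.

Only the law of the scalogram matters. For each $j$ we may therefore represent $X$ as
\[
X_t=\gamma^{d-1/2}\,\hI_1\big(s\mapsto\rme^{\rmi ts/\gamma}\sqrt{\varphi_j(s)}\big),
\]
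since the right--hand side has the covariance of $X$. By \eqref{e:W} and \eqref{e:ito},
\begin{equation}\label{e:phi}
\gamma^{-d_0}W_{j,k}=\hI_q\big(\rme^{\rmi k\Sigma\xi}\phi_j(\xi)\big),\qquad
\phi_j(\xi)=A_j(\Sigma\xi)\prod_{i=1}^q\sqrt{\varphi_j(\xi_i)}.
\end{equation}
Apply the product formula \eqref{e:prod} and average over $k$. This gives
\begin{equation}\label{e:chaos}
\gamma^{-2d_0}\,\overline S_{n,j}=\sum_{r=1}^q(q-r)!\binom qr^2\,T_r,\qquad
T_r=\hI_{2r}\big(D_n(\Sigma u+\Sigma v)\,\kappa_r(u,v)\big),
\end{equation}
where $u,v\in\R^r$ and
\[
D_n(z)=\frac1n\sum_{k=0}^{n-1}\rme^{\rmi kz},\qquad
\kappa_r(u,v)=\int_{\R^{q-r}}\phi_j(u,s)\phi_j(v,-s)\,\rmd s.
\]
An integral over $\R^0$ means its integrand. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:cs}
|\kappa_r(u,v)|^2\leq\mu_r(u)\mu_r(v),\qquad\mu_r(u)=\int_{\R^{q-r}}|\phi_j(u,s)|^2\,\rmd s.
\end{equation}

\section{An upper bound for the higher order terms}\label{s:bound}

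In this section and the next, $q\geq2$, so that $2\beta<1$. For a function $F$ on $\R^r$, define its folding
\[
F^\circ(\eta)=\sum_{\nu\in\Z^r}F(\eta+2\pi\nu).
\]
If $F,P\geq0$ and $P$ is $2\pi$--periodic in each variable, then $\int_{\R^r}PF=\int_{(-\pi,\pi)^r}PF^\circ$.

Let $B_j=|A_j|^2\,\1_{[-q\pi\gamma,\,q\pi\gamma]}$. This interval is covered by $q+1$ translates of $[-\pi\gamma,\pi\gamma]$ by periods of $A_j$. Since $2\alpha>1$, \eqref{e:Abound} gives
\begin{equation}\label{e:B}
B_j^\circ\leq C,\qquad\text{hence}\qquad\int_\R B_j\leq C.
\end{equation}

\begin{lemma}\label{l:fold}
For $1\leq r\leq q$ and almost every $\eta\in(-\pi,\pi)^r$,
\[
\mu_r^\circ(\eta)\leq C\prod_{i=1}^r|\eta_i|^{-2d}.
\]
Moreover, $\big(\mu_1\1_{\{|u|>1\}}\big)^\circ\leq C$.
\end{lemma}

\begin{proof}
Factor $|s|^{-2d}=a(s)b(s)$, where $a(s)=\min(1,|s|^{-2d})$ and $b(s)=\max(1,|s|^{-2d})$. By \eqref{e:varphi} and the support of $\varphi_j$,
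\[
|\phi_j|^2\leq C\,b^{\otimes q}\,\Psi_j,\qquad\Psi_j(\xi)=B_j(\Sigma\xi)\prod_{i=1}^qa(\xi_i).
\]
We claim that $\Psi_j^\circ\leq C$. Put $q'=q/(q-1)$. Condition \eqref{e:lm} says exactly that $2dq'>1$, so $N=\sup\,(a^{q'})^\circ$ is finite. By the inequality of arithmetic and geometric means,
\[
\prod_{i=1}^qa(\xi_i)\leq\frac1q\sum_{i=1}^q\prod_{l\neq i}a(\xi_l)^{q'}.
\]
On the set $\{\nu\in\Z^q:\Sigma\nu=t\}$, any $q-1$ coordinates determine the remaining one. Hence
\[
\Psi_j^\circ(\eta)=\sum_{t\in\Z}B_j(\Sigma\eta+2\pi t)\sum_{\Sigma\nu=t}\prod_{i=1}^qa(\eta_i+2\pi\nu_i)\leq N^{q-1}B_j^\circ(\Sigma\eta)\leq C.
\]

For $|s|\leq\pi$ and $t\in\Z$ we have $b(s+2\pi t)\leq b(s)\leq C|s|^{-2d}$. The claim thus gives the first bound for $r=q$. Integrating the last $q-r$ variables over $(-\pi,\pi)$ gives it for every $r$. On $\{|\xi_1|>1\}$ the factor $b(\xi_1)$ equals $1$, so the same argument gives the second bound.
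\end{proof}

\begin{proposition}\label{p:high}
For $2\leq r\leq q$, we have $n^\beta\|T_r\|_2\to0$.
\end{proposition}

\begin{proof}
Since $D_n$ is $2\pi$--periodic, \eqref{e:iso}, \eqref{e:cs} and Lemma~\ref{l:fold} yield
\[
\|T_r\|_2^2\leq C\int_{(-\pi,\pi)^{2r}}|D_n(\Sigma\eta)|^2\prod_{i=1}^{2r}|\eta_i|^{-2d}\,\rmd\eta=\frac C{n^2}\sum_{k,k'=0}^{n-1}c(k-k')^{2r},
\]
where $c(k)=\int_{-\pi}^\pi\rme^{\rmi ks}|s|^{-2d}\rmd s$. For $k\neq0$, $c(k)=2|k|^{-\beta}\int_0^{\pi|k|}x^{-2d}\cos x\,\rmd x$, so that $|c(k)|\leq C(1+|k|)^{-\beta}$. Choose $\theta$ with $2\beta<\theta<\min(4\beta,1)$. Then $c(k)^{2r}\leq C(1+|k|)^{-\theta}$, and $\|T_r\|_2^2\leq Cn^{-\theta}=o(n^{-2\beta})$.
\end{proof}

\section{The leading term and its asymptotic behavior}\label{s:lead}

Put $p=q-1$, and let $\rho_j$ and $\rho$ be the $p$--fold convolution powers on $\R$ of $\varphi_j$ and $|s|^{-2d}$. By scaling,
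\begin{equation}\label{e:riesz}
|s|^{\theta-1}*|s|^{\theta'-1}=c_{\theta,\theta'}\,|s|^{\theta+\theta'-1},\qquad\theta,\theta'>0,\quad\theta+\theta'<1,
\end{equation}
with $0<c_{\theta,\theta'}<\infty$. Thus $\rho(s)$ is a positive multiple of $|s|^{p\beta-1}$, and
\[
L_p(\widehat h_\infty)=\int_\R|\widehat h_\infty(s)|^2|s|^{-2K}\rho(s)\,\rmd s
\]
is finite by \eqref{e:Abound} and \eqref{e:Alim}. Define
\[
\chi_j(x,y)=\1_{\{|x|,|y|\leq n\}}\int_\R A_j(s+x/n)\overline{A_j(s-y/n)}\,\rho_j(s)\,\rmd s.
\]
By \eqref{e:phi},
\begin{equation}\label{e:kappa}
\kappa_1(u,v)=\sqrt{\varphi_j(u)\varphi_j(v)}\;\chi_j(nu,nv),\qquad|u|,|v|\leq1.
\end{equation}

\begin{lemma}\label{l:chi}
We have $|\chi_j|\leq C$. If, for a given $(x,y)$, the functions $A_j(s+x/n)\overline{A_j(s-y/n)}$ of $s$ converge to $w(s)$ in measure on bounded sets, then $\chi_j(x,y)\to f^*(0)^p\int w\rho$.
\end{lemma}

\begin{proof}
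By \eqref{e:varphi} and dominated convergence, $\rho_j\leq C\rho$ and $\rho_j(s)\to f^*(0)^p\rho(s)$ for $s\neq0$. Also, $\rho_j$ vanishes outside $[-p\pi\gamma,p\pi\gamma]$. By the Cauchy--Schwarz inequality and \eqref{e:B}, the set $\{|s|>s_0\}$ therefore contributes at most $C\rho(s_0)\int B_j\leq Cs_0^{p\beta-1}$ to $\chi_j$. On $\{|s|\leq s_0\}$ the integrand is bounded by the integrable function $C\rho$. Taking $s_0=1$ gives the bound. For the limit, let $j\to\infty$ and then $s_0\to\infty$.
\end{proof}

Let $\hI_2'$ be the double integral with respect to the random measure $\sqrt n\,\widehat W(\cdot/n)$, which has the same law as $\widehat W$.

\begin{proposition}\label{p:lead}
We have $\big\|n^\beta T_1-f^*(0)\,\hI_2'(R\chi_j)\big\|_2\to0$.
\end{proposition}

\begin{proof}
Consider first the kernel of $T_1$ outside the square $[-1,1]^2$. By \eqref{e:cs} and symmetry, its squared norm there is at most
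\[
2\int_\R\mu_1(v)\int_{|u|>1}|D_n(u+v)|^2\mu_1(u)\,\rmd u\,\rmd v\leq C\int_\R\mu_1\int_{-\pi}^\pi|D_n|^2\leq\frac Cn=o(n^{-2\beta}).
\]
Here we used both bounds of Lemma~\ref{l:fold} and $\int_{-\pi}^\pi|D_n|^2=2\pi/n$.

Inside the square, set $(u,v)=(x,y)/n$. By \eqref{e:kappa} and \eqref{e:scale}, this part of $n^\beta T_1$ equals $\hI_2'(R_j\chi_j)$, where
\[
R_j(x,y)=D_n\Big(\frac{x+y}n\Big)\,n^{-2d}\sqrt{\varphi_j(x/n)\varphi_j(y/n)}\;\1_{\{|x|,|y|\leq n\}}.
\]
By \eqref{e:sdf}, $R_j\to f^*(0)R$ almost everywhere. Since $|D_n(z)|\leq C/(1+n|z|)$ for $|z|\leq2$,
\[
|R_j(x,y)|^2\leq C(1+|x+y|)^{-2}|x|^{-2d}|y|^{-2d}.
\]
By \eqref{e:riesz}, the integral of this bound is $C\int(1+|z|)^{-2}|z|^{2\beta-1}\rmd z<\infty$. Hence $R_j\to f^*(0)R$ in $L^2(\R^2)$. As $\chi_j$ is bounded, \eqref{e:iso} gives the result.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
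The coefficient of $T_1$ in \eqref{e:chaos} is $q\,q!$. Apply Propositions~\ref{p:high} and~\ref{p:lead} to each entry, with the same random measure. They show that, under Assumptions {\bf A} alone,
\begin{equation}\label{e:red}
n^\beta\gamma^{-2d_0}\,\bS_{n,j}\overset{\mathcal L}{=}q\,q!\,f^*(0)\,\big[\hI_2(R\chi_{\ell,j})\big]_{\ell=1,\dots,m}+o_P(1).
\end{equation}
It remains to find the limit of $\chi_{\ell,j}$.

Translating $\bh_j$ preserves (W-a)--(W-c) and $\widehat\bh_\infty$. By \eqref{e:W} and stationarity, it also preserves the law of $\bS_{n,j}$. We may thus take $\tau_j=0$ in (W-d). For $z\in\R$ and $\varepsilon>0$, Parseval's identity gives
\begin{align*}
\int_{-\pi\gamma}^{\pi\gamma}|G_j(s+z/n)-G_j(s)|^2\,\rmd s
&=2\pi\sum_t|\bh_j(t)|^2\,\big|\rme^{-\rmi zt/(n\gamma)}-1\big|^2\\
&\leq C\varepsilon^2z^2+8\pi\sum_{|t|>\varepsilon n\gamma}|\bh_j(t)|^2.
\end{align*}
So the left--hand side tends to $0$. With \eqref{e:A} and (W-c), it follows that, for all $x,y$,
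\[
A_{\ell,j}(s+x/n)\overline{A_{\ell,j}(s-y/n)}\to|\widehat h_{\ell,\infty}(s)|^2|s|^{-2K}
\]
in measure on bounded sets. By Lemma~\ref{l:chi}, $\chi_{\ell,j}$ converges boundedly to the constant $f^*(0)^{q-1}L_{q-1}(\widehat h_{\ell,\infty})$. Hence $R\chi_{\ell,j}$ converges in $L^2(\R^2)$ to this constant times $R$, and \eqref{e:red} gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(a)]
By \eqref{e:phi}, the vectors $V_k=[\gamma^{-d_0}W_{\ell,j,k}]_\ell$ form a stationary Gaussian sequence, whose spectral density matrix has entries $F_{j,\ell\ell'}=(\phi_{\ell,j}\overline{\phi_{\ell',j}})^\circ$. Since $M\geq K+d$, \eqref{e:Abound} and \eqref{e:varphi} give $|\phi_{\ell,j}(s)|^2\leq C(1+|s|)^{-2\alpha}$. Thus $F_j$ is uniformly bounded. By \eqref{e:Alim}, \eqref{e:varphi} and dominated convergence, it converges in $L^2(-\pi,\pi)$ to a matrix $F$ with $4\pi\int_{-\pi}^\pi|F_{\ell\ell'}|^2=\Gamma_{\ell,\ell'}$.

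The covariances $r_{j,\ell\ell'}(k)=\int_{-\pi}^\pi\rme^{\rmi k\lambda}F_{j,\ell\ell'}(\lambda)\,\rmd\lambda$ therefore converge in $\ell^2(\Z)$. By Parseval's identity, $U_j=\sqrt n\,\gamma^{-2d_0}\,\bS_{n,j}$ satisfies
\[
\mathrm{Cov}(U_{\ell,j},U_{\ell',j})=2\sum_{|k|<n}\Big(1-\frac{|k|}n\Big)\,r_{j,\ell\ell'}(k)^2\to\Gamma_{\ell,\ell'}.
\]

Fix $x\in\R^m$. Then $x^TU_j$ is a centered quadratic form in $(V_0,\dots,V_{n-1})$, with a diagonal matrix of norm $O(n^{-1/2})$. The covariance matrix of this Gaussian vector has norm at most $2\pi\sup\|F_j\|\leq C$. Diagonalizing, $x^TU_j$ has the law of $\sum_i\lambda_{i,j}(N_i^2-1)$, where the $N_i$ are independent standard normal variables,
\[
\max_i|\lambda_{i,j}|\leq Cn^{-1/2}\qquad\text{and}\qquad2\sum_i\lambda_{i,j}^2\to x^T\Gamma x.
\]
In particular $\sum_i\lambda_{i,j}^4\to0$. Lyapunov's theorem gives $x^TU_j\to\mathcal N(0,x^T\Gamma x)$ in law, the case $x^T\Gamma x=0$ being immediate. We conclude by the Cram\'er--Wold device.
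\end{proof}

\section{The localization condition}\label{s:phase}

We now prove Proposition~\ref{p:phase}. In the next lemma, $e_j(t)=|\bh_j(t)|^2$.

\begin{lemma}\label{l:loc}
Suppose that, for almost every $z$, there are complex numbers $c_j$ of modulus one such that $G_j(\cdot+z/n)-c_jG_j\to0$ in measure on bounded sets. Then {\rm(W-d)} holds with $\tau_j$ a median of the weights $e_j$.
\end{lemma}

\begin{proof}
By (W-b), this difference is bounded by $C_z(1+|s|)^{-\alpha}$ for $|s|\leq\pi\gamma$, so its norm in $L^2(-\pi\gamma,\pi\gamma)$ tends to $0$. By Parseval's identity, $\sum_te_j(t)|\rme^{-\rmi zt/(n\gamma)}-c_j|^2\to0$. Since $\sum_te_j(t)\leq C$, the triangle inequality gives
\[
\sum_{t,t'}e_j(t)e_j(t')\,\big|\rme^{-\rmi z(t-t')/(n\gamma)}-1\big|^2\to0.
\]
Integrate over $z\in(0,1)$. The function $\int_0^1|\rme^{-\rmi zw}-1|^2\rmd z=2(1-w^{-1}\sin w)$ has a positive lower bound on $\{|w|\geq\varepsilon\}$. Hence
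\[
\sum_{|t-t'|>\varepsilon n\gamma}e_j(t)e_j(t')\to0.
\]
If $|t-\tau_j|>\varepsilon n\gamma$, then the points $t'$ with $|t-t'|>\varepsilon n\gamma$ carry at least half of the total weight. The last sum is therefore at least half the square of the sum in (W-d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:phase}]
(i) Here $G_j$ converges locally uniformly, to a continuous limit. Lemma~\ref{l:loc} applies with $c_j=1$.

(ii) Let $\chi_j=\sum_\ell\chi_{\ell,j}$ and $\Lambda=f^*(0)^p\sum_\ell L_p(\widehat h_{\ell,\infty})$. By \eqref{e:main} and \eqref{e:red}, $\hI_2(R\chi_j)\to\Lambda\hI_2(R)$ in law. The fourth moments are bounded by \eqref{e:four}, so the variances converge. As the kernels are symmetric, $\|R\chi_j\|_2\to\Lambda\|R\|_2$.

On the other hand, $\chi_j(x,-x)\to\Lambda$ boundedly, by \eqref{e:Alim} and Lemma~\ref{l:chi}. Hence the function
\[
\chi_j(x,-x)\chi_j(-y,y)-|\chi_j(x,y)|^2,
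\]
which is nonnegative by the Cauchy--Schwarz inequality, tends to $0$ in $L^1(|R|^2\,\rmd x\,\rmd y)$. Every subsequence thus has a further subsequence along which $|\chi_j|\to\Lambda$ almost everywhere. It suffices to prove (W-d) along the latter, since the medians do not depend on the subsequence.

Take a point $(x,y)$ of convergence and write $\chi_j(x,y)=c_j|\chi_j(x,y)|$ with $|c_j|=1$. For large $j$,
\[
\int_\R|A_j(s+x/n)-c_jA_j(s-y/n)|^2\rho_j(s)\,\rmd s=\chi_j(x,-x)+\chi_j(-y,y)-2|\chi_j(x,y)|,
\]
and this tends to $0$. As $\rho_j$ has a positive limit, the difference in the integrand tends to $0$ in measure on bounded sets. By \eqref{e:A}, the same is true with $G_j$ in place of $A_j$. After a translation by $y/n$, this is the hypothesis of Lemma~\ref{l:loc} with $z=x+y$.

(iii) Take $m=1$ and
\[
\widehat g_j(\lambda)=\gamma^{1/2}\,\overline{D_\gamma(\lambda)}\,(1-\rme^{-\rmi\gamma\lambda})^M.
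\]
These filters satisfy (W-a)--(W-d), with $\alpha=1$, $\Phi_j\equiv0$ and $\widehat g_\infty(s)=(1-\rme^{-\rmi s})^{M+1}/(\rmi s)$. So \eqref{e:main} holds for them.

Let $P_j$ be a partial Fourier sum of $s\mapsto\rme^{\rmi n_j\sin s}$ which is uniformly within $1/j$ of this function. Its coefficients are real. The filters defined by $\widehat h_j(\lambda)=\widehat g_j(\lambda)P_j(\gamma\lambda)$ satisfy (W-a)--(W-c), with $\Phi_j(s)=-n_j\sin s$ modulo $2\pi$ and the same limit $\widehat g_\infty$. Since $n\sin(s+x/n)-n\sin(s-y/n)\to(x+y)\cos s$, Lemma~\ref{l:chi} gives
\[
\chi_j(x,y)\to\chi(x,y)=f^*(0)^p\int_\R\rme^{\rmi(x+y)\cos s}\,|\widehat g_\infty(s)|^2|s|^{-2K}\rho(s)\,\rmd s.
\]
By \eqref{e:red}, the limit law for $(h_j)$ is that of $q\,q!\,f^*(0)\hI_2(R\chi)$. Its variance is strictly smaller than for $(g_j)$, because $|\chi(x,y)|<f^*(0)^pL_p(\widehat g_\infty)$ whenever $x+y\neq0$.
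\end{proof}

\appendix
\section{Integral representations}\label{s:app}

The following facts are classical, see \cite{Major,Nualart}. Let $\widehat W$ be a centered complex Gaussian random measure on $\R$ with $\widehat W(-B)=\overline{\widehat W(B)}$ and $\E[\widehat W(B)\overline{\widehat W(B')}]=|B\cap B'|$. For $g\in L^2(\R^r)$ with $g(-\xi)=\overline{g(\xi)}$, the multiple integral $\hI_r(g)$ with respect to $\widehat W$ is real, centered and linear in $g$. It satisfies
\begin{equation}\label{e:iso}
\E\,\hI_r(g)^2\leq r!\,\|g\|_2^2,
\end{equation}
with equality for symmetric $g$. If $r=1$ and $\|g\|_2=1$, It\^o's formula reads
\begin{equation}\label{e:ito}
H_q\big(\hI_1(g)\big)=\hI_q(g^{\otimes q}).
\end{equation}
If $g$ is symmetric on $\R^q$, the product formula reads
\begin{equation}\label{e:prod}
\hI_q(g)^2-\E\,\hI_q(g)^2=\sum_{r=1}^q(q-r)!\binom qr^2\,\hI_{2r}\Big((u,v)\mapsto\int_{\R^{q-r}}g(u,s)g(v,-s)\,\rmd s\Big).
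\end{equation}
If $\hI_2'$ is the double integral with respect to $\sqrt n\,\widehat W(\cdot/n)$, then
\begin{equation}\label{e:scale}
\hI_2(g)=n^{-1}\,\hI_2'\big(g(\cdot/n)\big).
\end{equation}
Finally, for a universal constant $C$,
\begin{equation}\label{e:four}
\E\,\hI_2(g)^4\leq C\,\big(\E\,\hI_2(g)^2\big)^2.
\end{equation}

\end{document}
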